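# A graph model for sharing and separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Hearn's language SCI⁺ contains both Idealized Algol and basic Syntactic Control of Interference. It has two function types: one allows a procedure to share state with its argument, and the other forbids this.

We give a graph model of this language, with recursion and with side effects at all base types. Ground events carry intervals of rational time. Sharing functions have ordinary graphs, while the graph of a separating function records the times of its inputs only up to retiming. We identify the observable elements of the model by a finite combinatorial condition and prove full abstraction at all types. For program equivalence, no bad-variable constructor is needed.

On the separating fragment we recover Reddy's object-spaces model. On the sharing fragment we recover the complete plays of the Abramsky–McCusker games model, which therefore has a presentation in the style of Scott's graph model.

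## 1. Introduction

Two higher-order imperative languages due to Reynolds have well-known fully abstract models which make no mention of a store. In Idealized Algol [17], any two phrases may interfere. Its games model [1] records the entire interleaving of a program's actions with those of its environment. In basic Syntactic Control of Interference (SCI) [16], a procedure never interferes with its argument. Reddy's model [15] records a separate history for each identifier and no interleaving at all.

McCusker [11] proved that Reddy's model is fully abstract, and explained it as a variant of Scott's graph model [18]. He left open whether games models can be presented in the same style.

O'Hearn [13] combined the two languages into one, SCI⁺, by means of bunched typing. Neither model accounts for the combination. Reddy's cannot interpret sharing, and the games model records orders of events which no well-typed context can detect. For instance, write $\lambda^*$ for the abstraction whose argument must be separate from the procedure. The terms

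$$\lambda f.\lambda^*c.\ f(f\,c)$$

and

$$\lambda f.\lambda^*c.\ \mathtt{new}\ n\ \mathtt{in}\ \big(f(f(n:={!n}+1));\ \mathtt{while}\ {!n}>0\ \mathtt{do}\ (c;\,n:={!n}-1)\big)$$

are equivalent in SCI⁺. They cannot be typed in SCI, and Idealized Algol distinguishes them.

In this paper we construct a graph model of SCI⁺ and show that it is fully abstract. A closed term denotes a set of finite tokens, and application is relational. One term approximates another exactly when its observable tokens are included in those of the other (Theorem 5.4). For equivalence, the theorem also holds without the bad-variable constructor (Theorem 6.3). It follows that SCI⁺ extends each of Reynolds's languages conservatively.

At the types of SCI, the observable tokens of a term are Reddy's events. At the types of Idealized Algol, they are its complete plays (Section 7). Thus the two earlier full abstraction theorems are cases of a single one, and McCusker's question has a positive answer for Idealized Algol.

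As in [1, 11], we allow side effects at every base type. We do not treat side-effect-free expressions, passive types, or a separating product.

### 1.1. Related work

O'Hearn [13] gave SCI⁺ a functor-category semantics; see also [3]. The closest predecessor of our result is the games model of McCusker and Pym [12], which is fully complete for the pure calculus of the two arrows. That calculus has no state. We know of no earlier full abstraction theorem for SCI⁺.

Bunting and Murawski [4] obtain a fully abstract trace semantics for reachability types. This is a different discipline, but it too limits a context's ability to observe order. O'Hearn and Reddy [14] extend object spaces to Idealized Algol through the Yoneda embedding, without obtaining full abstraction at all types.

Several of our ingredients are borrowed.

- Our semantic rules, and the induction on the size of their derivations, come from the relational model of the λ-calculus [5].
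- Ghica and Smith [7] attach times to moves in games, for the purpose of timing analysis.
- Our quotient by retiming is analogous to name abstraction [6].
- The scripts of Section 4 adapt the views of Hyland and Ong [8], with a separation condition in the spirit of [12].
- Tests that count their uses, and the read–write order used to remove bad variables, come from McCusker [10, 11].

## 2. The language SCI⁺

The base types $B$ and the types $A$ are

$$B::=\mathtt{nat}\mid\mathtt{comm}\mid\mathtt{var},\qquad A::=B\mid A\times A\mid A\to A\mid A\multimap A.$$

The arrow $\to$ is *sharing*, the arrow $\multimap$ is *separating*, and $\Rightarrow$ stands for either.

Following Atkey [2], we record separation by a relation. A context $\Gamma$ is a finite set of typed identifiers with a symmetric irreflexive relation $\#$, read "is apart from". For sets, $X\#Y$ means that $x\#y$ for all $x\in X$ and $y\in Y$. In $\Gamma;x{:}A$ the new identifier is apart from nothing. In $\Gamma,x{:}A$ it is apart from every identifier of $\Gamma$. The characteristic typing rules are these.

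$$\frac{\Gamma;x{:}A\vdash M:A'}{\Gamma\vdash\lambda x.M:A\to A'}\qquad\frac{\Gamma\vdash M:A\to A'\quad\Gamma\vdash N:A}{\Gamma\vdash MN:A'}$$

$$\frac{\Gamma,x{:}A\vdash M:A'}{\Gamma\vdash\lambda^*x.M:A\multimap A'}\qquad\frac{\Gamma\vdash M:A\multimap A'\quad\Gamma\vdash N:A\quad \mathrm{FV}(M)\,\#\,\mathrm{FV}(N)}{\Gamma\vdash MN:A'}$$

$$\frac{\Gamma;x{:}A\vdash M:A}{\Gamma\vdash\mathtt{rec}\ x.M:A}\qquad\frac{\Gamma,x{:}\mathtt{var}\vdash M:B\quad B\neq\mathtt{var}}{\Gamma\vdash\mathtt{new}\ x\ \mathtt{in}\ M:B}$$

Identifiers, pairs and projections are typed as usual. So are the *ground constructs* in the table below, whose operands share one context. Sequencing, conditionals and the divergent term $\Omega$ are available at all base types. The bad variable $\mathtt{mkvar}\ M\ N$ has operands $M:\mathtt{nat}\Rightarrow\mathtt{comm}$ and $N:\mathtt{nat}$. We write $\lambda$ for both abstractions when the difference is immaterial.

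Substituting $N$ for $x$ in $M$ preserves typing, provided that each free identifier of $M$ apart from $x$ is apart from $\mathrm{FV}(N)$. This follows by induction on $M$. Consequently β-reduction and the unfolding of recursion preserve typing. So does η-expansion.

**Note.** A bunch determines an apartness relation: two identifiers are apart when the least sub-bunch containing both is formed with a comma. The affine bunched rules are admissible under this reading. Conversely, suppose $\mathrm{FV}(M)\#\mathrm{FV}(N)$. Deleting all other identifiers from the bunch leaves, up to rearrangement, a comma joining a bunch for $M$ to a bunch for $N$. The bunched application rule then applies, followed by weakening. The two presentations therefore type the same terms.

By *SCI* we mean the fragment without $\to$, $\times$ and $\mathtt{rec}$. By *Idealized Algol* we mean the fragment without $\multimap$ and $\times$.

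The *events* of $\mathtt{nat}$ are the natural numbers, the only event of $\mathtt{comm}$ is $*$, and the events of $\mathtt{var}$ are $\mathsf{read}(n)$ and $\mathsf{write}(n)$. Each ground construct has a set of *schedules*, which say how it may produce an event.

| Construct | Schedule | Event |
|---|---|---|
| $n$ | empty | $n$ |
| $\mathtt{skip}$ | empty | $*$ |
| $M\odot N$ (arithmetic, comparison) | $(M,m)(N,n)$ | $m\odot n$ |
| $M;N$ | $(M,*)(N,e)$ | $e$ |
| $M:=N$ | $(N,n)(M,\mathsf{write}(n))$ | $*$ |
| $!M$ | $(M,\mathsf{read}(n))$ | $n$ |
| $\mathtt{ifzero}\ M\ \mathtt{then}\ N_1\ \mathtt{else}\ N_2$ | $(M,0)(N_1,e)$ or $(M,n+1)(N_2,e)$ | $e$ |
| $\mathtt{while}\ M\ \mathtt{do}\ N$ | $((M,0)(N,*))^k(M,n+1)$ | $*$ |
| $\mathtt{mkvar}\ M\ N$ | $(Mn,*)$ | $\mathsf{write}(n)$ |
| $\mathtt{mkvar}\ M\ N$ | $(N,n)$ | $\mathsf{read}(n)$ |

The term $\Omega$ has no schedule. Comparisons return $0$ for true, and we write $\mathtt{if}$ for $\mathtt{ifzero}$.

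We evaluate terms of base type whose free identifiers are *cells*, that is, pairwise apart identifiers of type $\mathtt{var}$. A store $\sigma$ assigns numbers to cells. The judgment $\sigma,P\Downarrow^e\sigma'$ is defined inductively.

1. For a cell $z$, we have $\sigma,z\Downarrow^{\mathsf{read}(\sigma(z))}\sigma$ and $\sigma,z\Downarrow^{\mathsf{write}(n)}\sigma[z\mapsto n]$.
2. If $P$ has a schedule $(P_1,e_1)\cdots(P_k,e_k)$ for $e$, and $\sigma_{j-1},P_j\Downarrow^{e_j}\sigma_j$ for each $j$, then $\sigma_0,P\Downarrow^e\sigma_k$.
3. If $\sigma[z\mapsto0],P\Downarrow^e\sigma'[z\mapsto n]$ with $z$ fresh, then $\sigma,\mathtt{new}\ z\ \mathtt{in}\ P\Downarrow^e\sigma'$.
4. If $P$ head-reduces to $P'$ and $\sigma,P'\Downarrow^e\sigma'$, then $\sigma,P\Downarrow^e\sigma'$.

Head reduction contracts a β-redex or a projection of a pair, or unfolds a recursion, in a context $H::=[-]\mid HN\mid\mathtt{proj}_iH$. This is the usual call-by-name semantics, with the evaluation of a variable and the access to it taken together. It is deterministic: a closed command has at most one evaluation derivation. We write $P{\Downarrow}$ when it has one.

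For closed terms of one type, $M\lesssim N$ means that $C[M]{\Downarrow}$ implies $C[N]{\Downarrow}$ whenever these are closed commands. The associated equivalence is $\cong$. Every typing context that occurs within a closed program is built from the empty one by the two extension operations. We compare open terms in such a context by comparing their closures under the corresponding abstractions.

## 3. A model based on timed events

### 3.1. Points and tokens

An *interval* is a set $[s,t)\subseteq\mathbb Q$ with rational endpoints $s<t$. Let $G$ be the group of order automorphisms of $\mathbb Q$. Every order-preserving bijection between finite sets of rationals extends to a member of $G$.

The *trees* of each type are defined as follows.

- At a base type, a tree is an event with an interval, written $e@I$.
- At $A_1\times A_2$, it is $\iota_i a$ with $a$ a tree of $A_i$.
- At $A\Rightarrow A'$, it is a pair $(\alpha,b)$, where $\alpha$ is a finite multiset of trees of $A$ and $b$ is a tree of $A'$.

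A tree $a$ has an *activity* $\chi(a):\mathbb Q\to\mathbb Z$ and a finite set $\tau(a)$ of *visible times*.

| Tree | $\chi$ | $\tau$ |
|---|---|---|
| $e@I$ | the indicator function $1_I$ | the endpoints of $I$ |
| $\iota_i a$ | $\chi(a)$ | $\tau(a)$ |
| $(\alpha,b)$ at $\to$ | $\chi(b)-\chi(\alpha)$ | $\tau(b)\cup\tau(\alpha)$ |
| $(\alpha,b)$ at $\multimap$ | $\chi(b)$ | $\tau(b)$ |

On multisets, $\chi$ is extended by sum and $\tau$ by union. The step function $\chi(a)$ jumps only at times in $\tau(a)$.

Activity describes when a phrase has the right to touch its own state. A sharing procedure gives up this right while its argument runs. A separating procedure keeps it.

A *point* is a tree in which every constituent pair $(\alpha,b)$ satisfies

$$\chi(\alpha)\le\chi(b).\tag{1}$$

By induction, the activity of a point takes only the values $0$ and $1$.

Define an equivalence $\sim$ on points by induction on types. It is equality at base types, and is componentwise at $\times$ and $\to$, with multisets compared by a bijection. At $\multimap$ we put

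$$(\alpha,b)\sim(\alpha',b')\iff b\sim b'\text{ and }\pi\alpha\sim\alpha'\text{ for some }\pi\in G\text{ fixing }\tau(b)\text{ pointwise.}$$

This equivalence preserves $\chi$ and $\tau$ and is compatible with the action of $G$.

A *token* is an equivalence class $[p]$ of points. For tokens satisfying (1), we write $\langle\alpha,b\rangle$ for the resulting token of function type. Thus a separating function remembers how its input is ordered relative to the visible times of its output. It forgets how that input is ordered relative to anything else.

### 3.2. The semantics of terms

For $\Gamma\vdash M:A$ we define judgments $\gamma\Vdash M:b$. Here $b$ is a token of $A$, and $\gamma$ assigns a finite multiset of tokens to each identifier. We write $\delta\Vdash N:[a_1,\dots,a_k]$ for a family of judgments $\delta_j\Vdash N:a_j$ with $\delta=\sum_j\delta_j$.

$$\frac{}{x{:}[a]\Vdash x:a}\qquad\frac{\gamma+x{:}\alpha\Vdash M:b}{\gamma\Vdash\lambda x.M:\langle\alpha,b\rangle}\qquad\frac{\gamma\Vdash M:\langle\alpha,b\rangle\quad\delta\Vdash N:\alpha}{\gamma+\delta\Vdash MN:b}$$

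$$\frac{\gamma\Vdash M_i:a}{\gamma\Vdash(M_1,M_2):\iota_ia}\qquad\frac{\gamma\Vdash M:\iota_ia}{\gamma\Vdash\mathtt{proj}_iM:a}\qquad\frac{\gamma+x{:}\alpha\Vdash M:b\quad\delta\Vdash\mathtt{rec}\ x.M:\alpha}{\gamma+\delta\Vdash\mathtt{rec}\ x.M:b}$$

If a ground construct $P$ has the schedule $(P_1,e_1)\cdots(P_k,e_k)$ for $e$, there is a rule

$$\frac{\gamma_j\Vdash P_j:e_j@[s_j,t_j)\quad(1\le j\le k)}{\sum_j\gamma_j\Vdash P:e@[s,t)}\qquad s<s_1<t_1<\dots<s_k<t_k<t.$$

A multiset of $\mathtt{var}$ tokens *leads from $n$ to $n'$* if its intervals are disjoint and its events, in temporal order, are a possible history of a storage cell with initial value $n$ and final value $n'$. The last rule is

$$\frac{\gamma+x{:}\alpha\Vdash M:b}{\gamma\Vdash\mathtt{new}\ x\ \mathtt{in}\ M:b}\qquad\alpha\text{ leads from }0\text{ to some value.}$$

We call its side condition the *trace condition*.

The denotation $[\![M]\!]$ is the set of derivable pairs $(\gamma,b)$. For closed $M$ it is a set of tokens. This definition is compositional, and derivations are preserved by $G$. A *use* of a subterm is a subderivation for that subterm.

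The same rules can be read with points in place of tokens. We call the resulting derivations *exact*. Taking equivalence classes turns an exact derivation into a derivation.

### 3.3. Examples

Consider $\lambda x.\lambda y.(x;y)$ and $\lambda x.\lambda y.(y;x)$, where $x$ and $y$ are commands.

- At $\mathtt{comm}\to\mathtt{comm}\to\mathtt{comm}$ their denotations differ, since the intervals of $x$ and $y$ can be compared.
- At $\mathtt{comm}\to(\mathtt{comm}\multimap\mathtt{comm})$ they are equal, since the interval of $y$ can be moved anywhere inside that of the result.
- At $\mathtt{comm}\multimap(\mathtt{comm}\to\mathtt{comm})$ they differ again, since a retiming of $x$ must fix the endpoints of $y$. This is correct: at this type the second argument may share state with the first.

### 3.4. Soundness

The first two lemmas hold both for derivations and for exact derivations.

**Lemma 3.1 (Activity).** *Suppose $\gamma\Vdash M:b$. If $X$ is a set of identifiers no two of which are apart, then*

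$$\sum_{x\in X}\chi(\gamma(x))\le\chi(b).$$

*This remains true if the trace condition is dropped.*

*Proof.* Write $\chi_X(\gamma)$ for the sum, and use induction on the derivation. The axiom holds because $\chi(a)\ge0$. Pairs, projections, $\lambda^*$ and $\mathtt{new}$ are immediate. For a ground construct, the intervals of the premises are disjoint and lie within that of the conclusion.

For a sharing abstraction or a recursion, apply the induction hypothesis to $X\cup\{x\}$. This gives $\chi_X(\gamma)+\chi(\alpha)\le\chi(b)$, which settles abstraction. For recursion, combine it with $\chi_X(\delta)\le\chi(\alpha)$.

For a sharing application, add $\chi_X(\gamma)\le\chi(b)-\chi(\alpha)$ and $\chi_X(\delta)\le\chi(\alpha)$.

For a separating application, $X$ cannot meet both $\mathrm{FV}(M)$ and $\mathrm{FV}(N)$. The sum is therefore either $\chi_X(\gamma)\le\chi(b)$ or $\chi_X(\delta)\le\chi(\alpha)\le\chi(b)$. ∎

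Taking $X=\{x\}$ shows that the premise of an abstraction always satisfies (1). It also shows that, in a judgment of base type, the accesses to any one cell are disjoint and lie within the interval of the judgment.

**Lemma 3.2 (Substitution).** *A judgment $\varepsilon\Vdash M[N/x]:b$ is derivable if and only if $\gamma+x{:}\alpha\Vdash M:b$ and $\delta\Vdash N:\alpha$ are derivable for some $\alpha$ and some decomposition $\varepsilon=\gamma+\delta$. The derivation for $M[N/x]$ can be taken no larger than the others together.*

*Proof.* In one direction, replace each axiom for $x$ by the matching derivation for $N$. In the other, replace each use of a substituted copy of $N$ by an axiom. No free identifier of $N$ is captured, so the multisets at the binders of $M$ are unchanged. Every other rule therefore remains valid. ∎

Write $\sigma\xrightarrow{\gamma}\sigma'$ if $\gamma(z)$ leads from $\sigma(z)$ to $\sigma'(z)$ for every cell $z$.

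**Theorem 3.3 (Adequacy).** *Let $P$ be a term of base type over cells, and let $I$ be an interval. The following are equivalent.*

1. $\sigma,P\Downarrow^e\sigma'$.
2. *There is an exact derivation of $\gamma\Vdash P:e@I$ for some $\gamma$ with $\sigma\xrightarrow{\gamma}\sigma'$.*
3. *There is a derivation of such a judgment.*

*Proof.* For 1 ⇒ 2, use induction on evaluation, for all $I$ at once. Cells and local blocks are immediate. For a schedule, choose successive subintervals of $I$. By Lemma 3.1 the accesses of each premise lie in its subinterval, so the histories concatenate. For a head reduction, apply Lemma 3.2 to the contracted term and rebuild the redex. Lemma 3.1 supplies (1).

The implication 2 ⇒ 3 is clear.

For 3 ⇒ 1, use induction on the size of the derivation. The term $P$ is a cell, a local block or a ground construct, or else it has a head redex. The first two cases are immediate. In the third, Lemma 3.1 splits the history of each cell into the successive histories of the premises, and the induction hypothesis applies to each. A projection, an unfolding or a sharing β-reduction gives a smaller derivation with the same $\gamma$, by Lemma 3.2.

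There remains $P=H[(\lambda^*y.M)N]$. The derivation contains

$$\gamma_1+y{:}\alpha'\Vdash M:b,\qquad\delta\Vdash N:\alpha,\qquad\langle\alpha',b\rangle=\langle\alpha,b\rangle.$$

We have $\gamma=\gamma_1+\delta+\varepsilon$, where $\varepsilon$ comes from the arguments in $H$. Choose $\pi$ fixing $\tau(b)$ pointwise with $\pi\alpha=\alpha'$. Retiming the derivations for $N$ and substituting gives a smaller derivation of

$$\gamma_1+\pi\delta+\varepsilon\Vdash H[M[N/y]]:e@I.$$

It suffices to show that each cell $z$ has the same sequence of events as before. We may assume that $z$ is free in $N$. Since $z$ is not apart from itself, it is free neither in $\lambda^*y.M$ nor in any separating argument in $H$.

Let $\beta_1,\dots,\beta_k$ be the multisets of tokens of the sharing arguments in $H$. By the definition of activity, $\chi(b)=1_I-\sum_j\chi(\beta_j)$. Lemma 3.1 gives

$$\chi(\delta(z))\le\chi(\alpha)\le\chi(b),\qquad\chi(\varepsilon(z))\le\sum_j\chi(\beta_j)=1_I-\chi(b).$$

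Thus $\chi(b)$ is $1$ during every access in $\delta(z)$, and $0$ during every access in $\varepsilon(z)$. Between an access of one kind and an access of the other lies a jump of $\chi(b)$, and $\pi$ fixes that time. Hence their order is unchanged. The order within $\delta(z)$ is also unchanged, since $\pi$ is increasing. ∎

In particular, a closed command converges if and only if it has a derivation, and it then has an exact one.

## 4. Observable tokens

A denotation contains two kinds of information which contexts cannot see. It records that certain times coincide, as in the axiom. It also records responses to behaviour of which no well-typed context is capable. We deal with these in turn.

### 4.1. Delay

Define $q\prec p$ on trees as follows.

- $e@[s,t)\prec e@[s',t')$ when $s'<s$ and $t<t'$.
- $\iota_ia\prec\iota_ia'$ when $a\prec a'$.
- $(\alpha,b)\prec(\alpha',b')$ when $b\prec b'$ and $\alpha'\prec\alpha$ elementwise, under some bijection.

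For tokens, $a\prec a'$ means that this holds of some representing points. For a set $S$ of tokens, put ${\uparrow}S=\{a'\mid a\prec a'\text{ for some }a\in S\}$.

**Lemma 4.1.** *If $q\prec r\prec p$, where $q$ and $p$ are points, then the tree $r$ is a point.*

*Proof.* By induction on types, $a\prec a'$ implies $\chi(a)\le\chi(a')$. Hence, for each constituent pair $(\alpha,b)$ of $r$, the function $\chi(b)-\chi(\alpha)$ lies between the corresponding functions for $q$ and $p$. Both are nonnegative. ∎

Delay is definable. By induction on types, put

$$D_BP=\mathtt{skip};P,\qquad D_{A_1\times A_2}P=(D(\mathtt{proj}_1P),D(\mathtt{proj}_2P)),\qquad D_{A\Rightarrow A'}P=\lambda y.\,D(P(Dy)).$$

**Lemma 4.2.** *We have $\gamma\Vdash DP:a'$ if and only if $\gamma\Vdash P:a$ for some $a\prec a'$. The same holds for exact derivations. For closed $M$, therefore, $[\![DM]\!]={\uparrow}[\![M]\!]$. Moreover $DM\cong M$.*

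*Proof.* The first claim is proved by induction on types, since the clauses for $D$ mirror those for $\prec$. For the last, $DM$ arises from an η-expansion of $M$ by prefixing certain subterms with $\mathtt{skip}$. An η-expansion leaves the derivable judgments unchanged, so by Theorem 3.3 it does not affect convergence. Nor do the prefixes. ∎

### 4.2. Calls and scripts

We now view a tree as a hierarchy of *calls*. Apart from injections, it has the form

$$(\alpha_1,(\alpha_2,\dots(\alpha_n,e@I)\dots)).$$

Its root call $w$ has event $e(w)=e$, interval $I(w)=I$, and *slots* $(w,1),\dots,(w,n)$. Each slot is sharing or separating, according to its arrow. The calls in slot $(w,i)$ are the roots of the members of $\alpha_i$, and $w$ is their *parent*. We write $w^-$ and $w^+$ for the endpoints of $I(w)$.

We take the position of a context testing a term. Calls at even depth, including the root, are *outgoing*: the context makes them. Calls at odd depth are *incoming*. A *parameter* is a slot of an incoming call. The *head* of an outgoing call other than the root is the parameter in which it lies.

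A point is *strict* if all its endpoints are distinct. In a strict point, the interval of a call lies strictly inside that of its parent $w$. Indeed, the activity of the child jumps at both of the child's endpoints, and by (1) it lies between $0$ and $1_{I(w)}$.

**Definition 4.3.** A *script* for a point assigns to each outgoing call $u$ other than the root an incoming call $h(u)$, its *host*. Join each such $u$ to its host, and each incoming call to its parent. We require three conditions.

**(S1)** These edges form a tree with the same root, the *script tree*. The parent of each outgoing call is one of its ancestors in this tree.

**(S2)** $I(u)\subseteq I(h(u))$, and distinct calls with the same host have disjoint intervals.

The parameters *in scope* at an outgoing call $u$ are the slots of its incoming ancestors in the script tree. Order them by depth in that tree, and then by index. Two are *apart* if they are distinct and the later one is separating.

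A call is *under* $(u,i)$ if, in the script tree, it is at or below a call in that slot. Let $F(u,i)$ be the set of parameters in scope at $u$ which are heads of calls under $(u,i)$. Let $F(u,0)$ consist of the head of $u$, if there is one.

**(S3)** If $(u,i)$ is separating and $0\le j<i$, then $F(u,j)\,\#\,F(u,i)$.

A token is *observable* if it is the class of a strict point which has a script. For a set $S$ of tokens, let $\mathcal O(S)$ be the set of observable tokens in ${\uparrow}S$. For a closed term $M$, put

$$\mathrm{obs}(M)=\mathcal O([\![M]\!]).$$

The definition of a script makes no reference to terms, and the existence of one is decided by a finite search.

If $r\prec p$, then every script for $p$ is a script for $r$. In passing from $p$ to $r$, outgoing intervals shrink and incoming intervals grow, so (S2) is preserved.

### 4.3. Contexts use only observable tokens

**Lemma 4.4.** *Let $R$ be closed. In an exact derivation for a closed command $C[R]$, the point of each use of $R$ has a script.*

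*Proof.* Fix a use, with point $p$. For this proof only, add two constructs.

The first is a constant $\xi$ of the type of $R$, which may be assigned any point. The second is a choice $P_1\oplus P_2$ at base types, which inherits every judgment of either operand. Extend choice to closed terms of higher type by η-expansion. Lemmas 3.1 and 3.2 continue to hold. Now $C[\xi\oplus R]$ has an exact derivation with just one use of $\xi$, whose point is $p$.

The derivation is finite. We may therefore replace every recursion by a sufficiently long finite unfolding, ending in an η-expansion of $\Omega$. The result is a simply typed term, so it has a β-normal, η-long form.

Exact derivations are preserved by η-expansion, and by β-reduction in any position (Lemma 3.2). None of these operations duplicates or discards a use of $\xi$. So we may assume that the term is normal and η-long.

In such a term, an identifier is bound by $\mathtt{new}$, by the abstraction in the first operand of a $\mathtt{mkvar}$, or by an abstraction at the front of an argument of $\xi$ or of another identifier. Identifiers of the first two kinds have base type. Every use of an identifier of the third kind can therefore be traced back, through binders, to the single use of $\xi$. The rules for abstraction and application then give the following correspondence.

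- The outgoing calls of $p$ are the fully applied uses of $\xi$ and of identifiers of the third kind.
- The incoming calls of $p$ are the uses of their arguments.

Let the host of an outgoing call be the nearest enclosing use of an argument. The script tree then records the nesting of subderivations, and (S1) holds because an identifier occurs within the scope of its binder.

Between the body of an argument and the calls it hosts there are only schedules, choices, local blocks and the redexes $Mn$ of bad variables. Their rules give (S2).

Finally, the parameters in scope are identifiers in scope, in order of binding. Two such identifiers are apart just when the later is bound by $\lambda^*$. The members of $F(u,i)$ are free in the $i$th argument of $u$. So (S3) follows from the typing rule for separating application. ∎

**Corollary 4.5.** *Let $M$ be closed. In an exact derivation for a closed command $C[DM]$, the token of each use of $DM$ belongs to ${\uparrow}\mathrm{obs}(M)$.*

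*Proof.* Let the use have point $p$. By Lemma 4.2 there is a point $q\prec p$ with $[q]\in[\![M]\!]$. Choose a tree $r$ with distinct endpoints such that $q\prec r\prec p$. It is a point by Lemma 4.1, and it inherits the script of $p$. Thus $[r]\in\mathrm{obs}(M)$ and $[r]\prec[p]$. ∎

## 5. Definability and full abstraction

We shall define a test for each observable token. In Idealized Algol, one global counter would suffice to check the order of all events. Here such a counter is ill-typed. We use a family of local counters which can be typed, and which still determine the token.

### 5.1. Clocks

A *clock* of a tree is a set of slots together with a call, its *owner*. There are two kinds.

- The *root clock* is owned by the root and contains the sharing slots of the root.
- Each separating slot $(o,i)$ *defines* a clock owned by $o$. It contains $(o,i)$ and the sharing slots $(o,j)$ with $j>i$.

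In both cases we close under the following rule: if a slot belongs to the clock, so do the sharing slots of every call in it.

The *calls of* a clock are its owner and the calls in its slots. Every slot belongs to some clock. The only separating slot that a clock can contain is its defining slot.

The endpoints of the calls of the root clock of $p$ make up $\tau(p)$. For the clock defined by a separating pair $(\alpha,b)$, they make up $\tau(\alpha)\cup\tau(b)$.

**Lemma 5.1.** *Let $p$ be a point. Let the tree $p'$ be obtained by changing its intervals, preserving the order of the endpoints within each clock. Then $p'$ is a point, and $[p']=\pi[p]$ for some $\pi\in G$.*

*Proof.* We show by induction on types that any $\pi$ will do which carries the visible endpoints of $p$ to the corresponding endpoints of $p'$. Such a $\pi$ exists because of the root clock. Base types and products are immediate. At $\to$, apply the induction hypothesis to all components with the same $\pi$.

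At $\multimap$, write $p=(\alpha,b)$ and $p'=(\alpha',b')$. The clock defined by this slot gives a $\rho\in G$ carrying the visible endpoints of $\alpha$ and $b$ to those of $\alpha'$ and $b'$. By induction, $\alpha'\sim\rho\alpha$ and $b'\sim\rho b$, so $p'$ satisfies (1). Also $b'\sim\pi b$. Since $\rho\pi^{-1}$ fixes $\tau(\pi b)$ pointwise,

$$(\alpha',b')\sim(\rho\alpha,\pi b)\sim(\pi\alpha,\pi b).\qquad∎$$

### 5.2. Tests

Fix a strict point $p$ and a script for it. Give each clock $K$ a cell $c_K$. Number the endpoints $m$ of the calls of $K$ in increasing order, starting from $0$, and write $r_K(m)$ for the number of $m$. The endpoints of the owner come first and last.

The command $\mathsf{tick}(m)$ executes, for each clock $K$ of the call to which $m$ belongs,

$$\mathtt{if}\ {!c_K}=r_K(m)\ \mathtt{then}\ c_K:=r_K(m)+1\ \mathtt{else}\ \Omega.$$

The following terms demand and offer a single event.

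| $e$ | $\mathsf{do}_e(P)$ | $\mathsf{give}_e$ |
|---|---|---|
| $*$ | $P$ | $\mathtt{skip}$ |
| $n$ | $\mathtt{if}\ P=n\ \mathtt{then}\ \mathtt{skip}\ \mathtt{else}\ \Omega$ | $n$ |
| $\mathsf{read}(n)$ | $\mathsf{do}_n(!P)$ | $\mathtt{mkvar}\ (\lambda m.\Omega)\ n$ |
| $\mathsf{write}(n)$ | $P:=n$ | $\mathtt{mkvar}\ (\lambda m.\mathsf{do}_n(m))\ \Omega$ |

By recursion on the script tree, we define a *block* for each outgoing call $u$ and each incoming call $v$:

$$\begin{aligned}\mathsf{Out}(u)&=\mathtt{new}\ \vec c\ \mathtt{in}\ \big(\mathsf{tick}(u^-);\ \mathsf{do}_{e(u)}(y\ \mathsf{Arg}(u,1)\cdots\mathsf{Arg}(u,n));\ \mathsf{tick}(u^+)\big),\\ \mathsf{In}(v)&=\big(\mathtt{new}\ \vec c\ \mathtt{in}\ (\mathsf{tick}(v^-);\ \mathsf{Out}(u_1);\dots;\mathsf{Out}(u_k);\ \mathsf{tick}(v^+))\big);\ \mathsf{give}_{e(v)}.\end{aligned}$$

In each block, $\vec c$ lists the cells of the clocks owned by the call. The calls $u_1,\dots,u_k$ are those hosted by $v$, in temporal order. The identifier $y$ names the head of $u$; at the root, $y$ is a hole for a closed term. Projections are inserted among the applications as the injections of $u$ require.

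The term $\mathsf{Arg}(u,i)$ is built from abstractions and pairs, following the type of the slot down to its base-type results. At each such result, let $v_1,\dots,v_l$ be the calls in the slot whose injections select it, and place there

$$\mathtt{if}\ {!c_K}=r_K(v_1^-)\ \mathtt{then}\ \mathsf{In}(v_1)\ \mathtt{else}\ \cdots\ \mathtt{if}\ {!c_K}=r_K(v_l^-)\ \mathtt{then}\ \mathsf{In}(v_l)\ \mathtt{else}\ \Omega.$$

Here $K$ is a chosen clock containing the slot. Within $\mathsf{In}(v)$, the abstracted identifiers name the slots of $v$.

By (S1), every identifier is used within its scope. Let $T_p[-]$ be the block of the root.

**Lemma 5.2.** *For every closed term $R$ of the type of $p$, $T_p[R]$ is a well-typed closed command.*

*Proof.* Only the separating applications need checking. Fix an outgoing call $u$. Distinct clock cells are apart. A clock cell is apart from a parameter if the parameter is separating or was bound earlier. We make two observations about a clock $K$ whose cell is in scope at the application in $\mathsf{Out}(u)$.

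*(a) Suppose that $z$ and $z'$ are parameters in scope, that $z\#z'$, and that $z\in K$. Then $z'\notin K$ and $c_K\#z'$.*

The later of the two parameters is separating. If both were in $K$, the later would be the defining slot. This is impossible, because all other parameters in $K$ are bound after that slot. So $z'\notin K$.

If $z'$ is the later, it is separating and hence apart from $c_K$. If $z$ is the later, it is the defining slot, and $c_K$ is declared after it. Then $z'$ was bound before $c_K$, so again they are apart.

*(b) If $c_K$ is free in $\mathsf{Arg}(u,j)$, then $(u,j)\in K$ or $F(u,j)$ meets $K$.*

Some call of $K$ is under $(u,j)$, and the owner is not. Follow parents from that call towards the owner, and let $w$ be the last call under $(u,j)$. The slot containing $w$ belongs to $K$. If $w$ is incoming, this slot is $(u,j)$. If $w$ is outgoing, it belongs to $F(u,j)$, by (S1).

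Now let $(u,i)$ be separating, and put $L=\bigcup_{j<i}F(u,j)$ and $F=F(u,i)$. These are the parameters free in the function part and in the argument, respectively. By (S3), $L\#F$. It remains to consider the clock cells.

Suppose that $u$ owns $K$. Then $c_K$ is apart from every parameter in scope, and none of these belongs to $K$. By (b), $c_K$ could be free on both sides only if $K$ contained $(u,i)$ and an earlier slot of $u$. No clock does so.

Suppose that $u$ does not own $K$. Then $(u,i)\notin K$, so if $c_K$ is free in the argument, $F$ meets $K$. If $c_K$ is free in the function part, then $L$ meets $K$. Here we use (b) and the fact that $(u,j)\in K$ forces the head of $u$ to be in $K$. By (a), $c_K$ is free on at most one side, and is apart from the parameters on the other. ∎

**Lemma 5.3 (Definability).** *Let $R$ be a closed term of the type of $p$.*

1. *If $[p]\in[\![R]\!]$, then $T_p[R]$ has a derivation.*
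2. *Every derivation for $T_p[R]$ uses $R$ exactly once, with a token $a$ such that $a\prec\pi[p]$ for some $\pi\in G$.*

*Consequently, $T_p[R]{\Downarrow}$ if and only if $[p]\in\mathrm{obs}(R)$.*

*Proof.* For part 1, give the application in $\mathsf{Out}(u)$ the interval $I(u)$. Use $\mathsf{Arg}(u,i)$ once for each call $v$ in its slot, giving its body the interval $I(v)$.

Place each tick very near its endpoint: outside the interval for an outgoing call, and inside it for an incoming call. Place the reads which select $\mathsf{In}(v)$ just before $\mathsf{tick}(v^-)$, and $\mathsf{give}_{e(v)}$ just after $\mathsf{tick}(v^+)$. Strictness and (S2) leave room for all the schedules.

The ticks of each clock now occur in the order of their numbers, so the trace conditions hold. The token required at the hole is $[p]$.

For part 2, take any derivation. We first claim that, within one use of the declaration of $c_K$, distinct uses of ticks involving $c_K$ have disjoint intervals.

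A use of a tick may be retimed by any automorphism fixing the endpoints of its interval. Only cells occur in a tick, so the result is still a derivation if trace conditions are ignored. If two such intervals overlapped, we could thereby make two accesses to $c_K$ coincide. This contradicts Lemma 3.1, and proves the claim.

Next, every block is used exactly once. This is true of the root block. Suppose it is true of the block of $o$, and let $o$ own $K$. By the claim and the trace condition, the ticks involving $c_K$, taken in temporal order, have the numbers $0,1,2,\dots$. The tick with the greatest number, $\mathsf{tick}(o^+)$, is used. Hence every tick of $K$ is used exactly once, in the prescribed order. The block of every call of $K$ is therefore used exactly once. Each call other than the root is a call of a clock owned by a proper ancestor, so induction on depth covers all blocks.

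The terms $\mathsf{do}$ and $\mathsf{give}$ force the events of $p$. It follows from the rules for abstraction and application that the token at the hole is $[q]$, for a point $q$ differing from $p$ only in its intervals. These are the intervals of the applications and of the argument bodies in the derivation.

Form a tree $p'$ by moving each endpoint $m$ to a time in the interior of the interval of $\mathsf{tick}(m)$. The ticks of an outgoing call lie on either side of its interval in $q$, and those of an incoming call lie inside it. Thus $q\prec p'$. The tree $p'$ orders each clock as $p$ does. By Lemma 5.1 it is a point, and $[p']=\pi[p]$ for some $\pi$.

Finally, if $T_p[R]{\Downarrow}$, then part 2, Theorem 3.3 and invariance under $G$ give $[p]\in{\uparrow}[\![R]\!]$. Conversely, if $[p]\in{\uparrow}[\![R]\!]=[\![DR]\!]$, then $T_p[DR]{\Downarrow}$ by part 1 and Theorem 3.3. Since $DR\cong R$, we have $T_p[R]{\Downarrow}$. ∎

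### 5.3. Full abstraction

**Theorem 5.4 (Full abstraction).** *For closed terms $M$ and $N$ of SCI⁺ of the same type,*

$$M\lesssim N\iff\mathrm{obs}(M)\subseteq\mathrm{obs}(N).$$

*Proof.* The implication from left to right follows from Lemma 5.3.

For the converse, suppose $C[M]{\Downarrow}$. Then $C[DM]{\Downarrow}$, so $C[DM]$ has an exact derivation. By Corollary 4.5, the token of every use of $DM$ belongs to

$${\uparrow}\mathrm{obs}(M)\subseteq{\uparrow}\mathrm{obs}(N)\subseteq{\uparrow}{\uparrow}[\![N]\!]=[\![DDN]\!].$$

Replacing these uses gives a derivation for $C[DDN]$. This program converges by Theorem 3.3, and so does $C[N]$ by Lemma 4.2. ∎

Observable tokens play the part taken by complete plays in game semantics. Application can be computed from them alone. For sets of tokens, put

$$S\cdot S'=\{b\mid\langle\alpha,b\rangle\in S\text{ for some }\alpha\text{ whose members lie in }S'\}.$$

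**Corollary 5.5.** *For closed terms $M:A\Rightarrow A'$ and $N:A$,*

$$\mathrm{obs}(MN)=\mathcal O\big({\uparrow}\mathrm{obs}(M)\cdot{\uparrow}\mathrm{obs}(N)\big).$$

*Proof.* The right side is contained in $\mathrm{obs}((DDM)(DDN))$, which is $\mathrm{obs}(MN)$ by Theorem 5.4.

Conversely, let $[p]\in\mathrm{obs}(MN)$, with $p$ strict and having a script. Take an exact derivation for $T_p[(DM)(DN)]$. By Corollary 4.5, the token of the application lies in ${\uparrow}\mathrm{obs}(M)\cdot{\uparrow}\mathrm{obs}(N)$. This set is invariant under $G$, so Lemma 5.3(2) places $[p]$ in the right side. ∎

## 6. Conservativity results

Our tests use $\mathtt{mkvar}$. Removing it changes the contextual preorder, already in SCI [11]. We show that it does not change equivalence, by adapting McCusker's argument.

Write $p\sqsubseteq p'$ if $p'$ results from $p$ by changing the events of some incoming calls from $\mathsf{read}(n)$ to $\mathsf{write}(n)$. This is a partial order, and it affects neither strictness nor scripts. Throughout this section $p$ is a strict point with a script.

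**Lemma 6.1.** *There is a context $T^\circ_p$ without $\mathtt{mkvar}$ such that, for closed $R$, $T_p^\circ[R]{\Downarrow}$ if and only if $[p']\in\mathrm{obs}(R)$ for some $p'\sqsupseteq p$.*

*Proof.* Modify $T_p$ at each incoming call $v$ whose event is $\mathsf{read}(n)$ or $\mathsf{write}(n)$. Let $u$ be its parent, and declare a fresh cell $d_v$ in $\mathsf{Out}(u)$. Before the application, set $d_v$ to $n$ for a read, and to $n+1$ for a write. After the application, diverge unless it holds $n$. In $\mathsf{In}(v)$, replace $\mathsf{give}_{e(v)}$ by $d_v$.

The cell is apart from everything else in scope at $u$. It occurs in only one argument of $u$, and in no application inside that argument. So the context is well typed.

The proof of Lemma 5.3 now applies, except in determining the event at $v$. That event is a single access to $d_v$, which by Lemma 3.1 falls between the initialization and the check. If $e(v)=\mathsf{write}(n)$, the only access that passes is $\mathsf{write}(n)$. If $e(v)=\mathsf{read}(n)$, the accesses that pass are $\mathsf{read}(n)$ and $\mathsf{write}(n)$. ∎

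**Lemma 6.2.** *If $p\sqsubseteq p'$ and $[p],[p']\in\mathrm{obs}(M)$, then $p=p'$.*

*Proof.* Build $T_p$ and $T_{p'}$ from the same script. They differ only in the terms $\mathsf{give}$ at the changed calls. Let $U$ have, at each such call,

$$\mathtt{mkvar}\ (\lambda m.\mathsf{do}_n(m))\ n.$$

Then $U$ arises from either test by replacing occurrences of $\Omega$. A terminating evaluation never evaluates $\Omega$. The evaluations of $T_p[M]$ and of $T_{p'}[M]$ therefore both become evaluations of $U[M]$, rule for rule.

Suppose that some call $v$ is changed. The ticks force both evaluations to execute $\mathsf{In}(v)$. The first uses its bad variable only for reading, and the second only for writing. This contradicts the determinism of evaluation. ∎

**Theorem 6.3.** *Closed terms $M$ and $N$ are indistinguishable by contexts without $\mathtt{mkvar}$ if and only if $\mathrm{obs}(M)=\mathrm{obs}(N)$.*

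*Proof.* One direction follows from Theorem 5.4. For the other, let $[p]\in\mathrm{obs}(M)$. By Lemma 6.1 and indistinguishability, there is $p'\sqsupseteq p$ with $[p']\in\mathrm{obs}(N)$. In the same way there is $p''\sqsupseteq p'$ with $[p'']\in\mathrm{obs}(M)$. Lemma 6.2 gives $p=p''$, and hence $p=p'$. The reverse inclusion follows by symmetry. ∎

**Corollary 6.4.** *The inclusions of SCI and of Idealized Algol in SCI⁺ preserve and reflect contextual equivalence, whether or not these fragments contain $\mathtt{mkvar}$. When they contain it, the inclusions also preserve and reflect the contextual preorder.*

*Proof.* Every context of a fragment is a context of SCI⁺. Conversely, at a type of either fragment, the tests $T_p$ and $T_p^\circ$ belong to that fragment, and they determine $\mathrm{obs}$ as above.

If $\Omega$ is not primitive, define it using $\mathtt{while}$. At type $\mathtt{var}$ it occurs only as the final alternative in some $\mathsf{Arg}(u,i)$. There we may use $\Omega;d$, with a dummy cell $d$ declared for that slot in $\mathsf{Out}(u)$. ∎

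Thus an equivalence of SCI remains valid inside programs which use recursion and shared state, provided that they respect the separating types.

## 7. Recovering the two earlier models

In Reddy's model, the events at base types are ours. An event of $A\multimap A'$ is a finite sequence of events of $A$, paired with an event of $A'$. We use the adequacy of this model for SCI with $\mathtt{mkvar}$ [11, Section 6]: a closed command converges if and only if its denotation contains $*$.

At a type of SCI, the activity of a point is the indicator of its root interval. By (1), the calls in each slot have disjoint intervals, and so form a sequence. Erasing times therefore turns a token into one of Reddy's events.

**Proposition 7.1.** *At a type of SCI, erasure is a bijection from the $G$-orbits of observable tokens to Reddy's events. For a closed term $M$ of SCI, it carries $\mathrm{obs}(M)$ onto Reddy's denotation of $M$.*

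*Proof.* Every clock other than the root clock consists of one slot, and the root clock has none. By Lemma 5.1, strict points with the same erasure have tokens in the same orbit.

Every event is the erasure of a strict point $p$ in which the children of each call have disjoint intervals. Taking hosts to be parents gives a script for $p$, since then $F(u,i)$ is empty for $i\ge1$. This proves the first statement.

For this script, each clock in $T_p$ counts the uses of one argument or parameter. An induction on types shows that, in Reddy's model, $T_p$ accepts just one use of its hole, whose event is the erasure of $p$. Adequacy of that model and Lemma 5.3 give the second statement. ∎

For Idealized Algol we use the model of [1]. A closed term denotes a strategy, whose plays are alternating, well-bracketed justified sequences that satisfy visibility and have a single initial move. A nonempty play is *complete* if all its questions are answered. This model is adequate: a closed command converges if and only if its strategy has a complete play.

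At a type of Idealized Algol, tokens are points. A strict point $p$ gives a justified sequence $s(p)$, obtained by listing its endpoints in order. Each call contributes a question at its start and an answer at its end, and its question is justified by that of its parent. The sequence $s(p)$ determines the orbit of $p$.

**Theorem 7.2.** *For a closed term $M$ of Idealized Algol, $p\mapsto s(p)$ is a bijection from the $G$-orbits in $\mathrm{obs}(M)$ to the complete plays of the strategy of $M$.*

*Proof.* At these types the root clock is the only clock, and $T_p$ checks every move against it. So, in the games model, the only complete play that $T_p$ can accept at its hole is $s(p)$. If $p\in\mathrm{obs}(M)$, then $T_p[M]{\Downarrow}$, and by adequacy $s(p)$ is a play of $M$.

Conversely, let $s$ be a complete play of $M$. Give its moves increasing times, obtaining a tree $p$. Take the host of each non-initial question to be the question pending when it was asked.

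For either player, join that player's questions to their hosts, and the other player's questions to their parents. This gives a tree in which the ancestors of one of the player's questions are the unanswered questions in the player's view. Visibility gives (S1), and bracketing gives (S2). Condition (S3) is vacuous.

We must check that $p$ is a point. Write $\chi_w$ for the activity of the subtree at a call $w$. It is the sum of the indicators of the calls in that subtree, with signs alternating by depth. It suffices to prove $\chi_w\ge0$ for every $w$. Indeed, the difference $\chi(b)-\chi(\alpha)$ at a slot of $w$ is $\chi_w$ plus the activities of the calls in the earlier slots.

Use the tree of the player who answers $w$, and let $Z$ be the set of calls at or below $w$ in it. Let $Z^+$ consist of the members of $Z$ which that player answers, and $Z^-$ of the rest. Grouping $Z^-$ by hosts and using (S2), we find

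$$\sum_{v\in Z^+}1_{I(v)}-\sum_{u\in Z^-}1_{I(u)}\ge0.$$

By (S1), $Z$ contains all children of its members. It is therefore the disjoint union of the subtree of $p$ at $w$ and the subtrees of $p$ at certain calls $u_1,\dots,u_k\in Z^-$. The inequality says that $\chi_w\ge\sum_j\chi_{u_j}$. Each $u_j$ starts later than $w$, so $\chi_w\ge0$ follows by downward induction on starting times.

Thus $p$ is a strict point with a script. The test built from this script makes exactly the Opponent moves of $s$ in response to its Player moves. By adequacy $T_p[M]{\Downarrow}$, and so $p\in\mathrm{obs}(M)$ by Lemma 5.3. ∎

## 8. Conclusions

Attaching intervals to ground events lets a graph model describe shared state, and a quotient by retiming then describes separation. The resulting model characterizes contextual approximation in SCI⁺ at all types. Object spaces and complete plays are its two extreme cases: in the first each slot has a clock of its own, and in the second there is one clock for everything.

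Two questions remain. The first is to add a separating product, whose components would have to be retimed independently of each other while both remained ordered relative to their surroundings. The second concerns decidability. Laird [9] used Reddy's model to decide equivalence in finitary SCI, by means of multitape automata. Clocks are natural candidates for the tapes at mixed types, but we have not determined at which of those types equivalence is decidable.
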